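# Brownian Motions on Polyhedral Complexes with Non-Local Boundary Conditions: Classification and Construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feller's classification of Brownian motions is extended from metric graphs to polyhedral complexes of every dimension. A nondegenerate process that is homogeneous along the cells can leave each cell continuously in only finitely many ways. It is therefore determined by finitely many Feller–Wentzell parameters and by its jump measures at the vertices. Oblique reflection, stickiness and diffusion inside lower-dimensional cells are allowed, and neither reversibility nor scale invariance is assumed. All processes whose motion along the cells is standard Brownian motion are constructed pathwise, and in dimension two they are listed explicitly. The list contains vertex conditions that are not of Wentzell's form, already at an obtuse corner of a convex polygon.

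## 1. Introduction

The problem of finding all Brownian motions on a space with boundary goes back to Feller [Fe] and to Itô and McKean [IM]. For metric graphs it was treated by Kostrykin, Potthoff and Schrader [KPS] and, with jumps, by Werner [W1, W2]. Werner showed that the generator $A$ satisfies at each vertex $v$ a condition

$$p_1f(v)-\sum_i p_2^i\,\partial_if(v)+p_3Af(v)-\int\big(f(x)-f(v)\big)\,p_4(dx)=0, \tag{1.1}$$

where the $\partial_i$ are the derivatives along the edges, and he constructed a process for every admissible set of data.

The sum in (1.1) is finite because a continuous path can leave a vertex only along an edge. In higher dimensions a path may wind around the vertex and change between strata of different dimensions on every scale. It is then unclear what should replace the $\partial_i$, or whether finitely many terms suffice. We answer these questions for polyhedral complexes.

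Let $K$ consist of finitely many convex Euclidean polyhedra, possibly unbounded, glued by isometries along faces, no polyhedron being glued to itself. The *cells* of $K$ are the relative interiors of the faces, and $V$ is the set of vertices. A cell $\tau$ lies *above* $\sigma$ if $\sigma$ is a proper face of $\tau$. The star $\mathrm{St}(\sigma)$ is the union of $\sigma$ and the cells above it. If $\dim\sigma=k$, the star is an open subset of $\mathbb R^k\times\mathcal C_\sigma$, where the normal cone $\mathcal C_\sigma$ is a complex of pointed convex cones with apex $o$. We write its points as $(y,z)$ and call $\{z=o\}$ the *axis*.

**Definition 1.1.** A right continuous strong Markov process $X$ on $K$ is *homogeneous* if

1. it is continuous and not killed up to and including its first visit to $V$, and
2. on the star of each cell $\sigma$ of dimension $k\ge1$, it agrees with a diffusion $X^\sigma=(Y,Z)$ on $\mathbb R^k\times\mathcal C_\sigma$ that is invariant under translations in $y$.

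It is a *standard Brownian motion* if, in every $X^\sigma$, the component $Y$ is a standard Brownian motion independent of $Z$.

A cell is *diffusive* if, on small scales, the process started there moves inside that cell like a Brownian motion with nondegenerate covariance. The precise meaning is given in Definition 3.2. We call $X$ *nondegenerate* on an open set $U\subseteq K\setminus V$ if there is $c>0$ such that, for every ball $B(x,r)\subseteq U$ with $r\le c$:

> **(ND)** With $\mathbb P_x$-probability at least $c$, before leaving $B(x,r)$, the process reaches a point of a diffusive cell at distance at least $cr$ from the boundary of that cell.

A *Brownian motion on $K$* is a homogeneous process that is nondegenerate on $K\setminus V$. Standard Brownian motions turn out to be nondegenerate. On a metric graph they are exactly the processes of [W1, W2].

Let $\mathcal N_\sigma$ be the cone of excursion measures that leave $\sigma$ continuously (Section 3). It depends only on the behavior of $X$ in the cells above $\sigma$. Our central result is the following.

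**Theorem 1.2.** *Let $X$ be homogeneous, and nondegenerate on $\mathrm{St}(\sigma)\setminus\sigma$. Let $N$ be the number of diffusive cells above $\sigma$. There are mutually singular measures $n_1,\dots,n_d\in\mathcal N_\sigma$, with $d\le N$, such that every element of $\mathcal N_\sigma$ is a unique nonnegative linear combination of them.*

We call these measures the *channels* of $\sigma$ and fix a normalization of each. Star graphs show that the bound is sharp. *Feller–Wentzell data* at a cell $\sigma$ of dimension $k$ is of one of two types.

**Type I.** A tuple $(p_1,(p_2^i)_{i\le d},p_3,p_4,a,b)$, up to a common positive factor, such that:

- $p_1,p_2^i,p_3\ge0$, and $p_2^i=0$ whenever $n_i$ has finite mass;
- the tangential covariance $a$ is a positive semidefinite $k\times k$ matrix, and the tangential drift $b$ lies in $\mathbb R^k$;
- $p_4$ is an admissible measure on $K\setminus\sigma$ (Section 5), and $p_1$ and $p_4$ vanish unless $\sigma$ is a vertex;
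- $p_4$ is infinite if $\sum_ip_2^i+p_3=0$.

**Type II.** A single channel of finite mass, through which the process leaves $\sigma$ at once.

A cell is *sticky* if its data is of type I with $p_3>0$.

**Theorem 1.3 (Classification).** *Let $X$ be a Brownian motion on $K$.*

1. *For each cell $\sigma$ of positive dimension, the Feller–Wentzell data at $\sigma$ correspond bijectively to the translation invariant diffusions near the axis that behave like $X$ off the axis.*
2. *The law of $X$ is determined by its data at all cells. The data at the vertices may be replaced by any other data.*
3. *At a vertex with data of type I, the generator satisfies (1.1) with*
$$\partial_if(v)=\lim_{r\downarrow0}\,n_i\big(f(w(T_r))-f(v);\,T_r<\infty\big),$$
*where $T_r$ is the time at which the excursion $w$ reaches distance $r$ from $v$.*

For standard Brownian motions no hypothesis remains.

**Theorem 1.4 (Construction).** *Choose Feller–Wentzell data cell by cell, in order of decreasing dimension, with $a=p_3I$ and $b=0$ in all data of type I. At each step Theorem 1.2 applies to the next cell. Every such choice is realized by a unique standard Brownian motion on $K$, and every standard Brownian motion arises in this way.*

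We compute the channels in two cases. To state the second, suppose that $\mathcal C_\sigma$ has dimension at most two, so that it consists of rays and sectors. Its unit sphere is a metric graph $\mathcal L$. By part 1 of the next theorem, the data of a ray assigns a weight $p_2$ to each adjacent sector. Let $\Theta$ be Brownian motion on $\mathcal L$, with these Walsh weights at the non-sticky rays and absorbed at the sticky ones.

A *class* is a communicating class of $\Theta$ outside the sticky rays. Its *exponent* is the number $\alpha_\omega\ge0$ for which $\alpha_\omega^2/2$ is the principal eigenvalue of $\Theta$ killed on leaving the class $\omega$. The exponent vanishes exactly when $\omega$ is *closed*, that is, cannot be left.

**Theorem 1.5.** *Consider a standard Brownian motion and a cell $\sigma$.*

1. *If all cells above $\sigma$ are sticky, there is exactly one channel $n_\rho$ for each ray $\rho$ of $\mathcal C_\sigma$, and no other.*
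2. *If $\dim\mathcal C_\sigma\le2$, the channels are exactly:*
   - *one channel $n_\rho$ for each sticky ray $\rho$ such that $\Theta$ cannot reach a closed class from any sector with positive weight at $\rho$;*
   - *one channel $n_\omega$ for each class $\omega$ such that $\alpha_\omega<1$ and $\alpha_\omega<\alpha_{\omega'}$ for every other class $\omega'$ reachable from $\omega$.*

*The only channels of finite mass in these lists are those of the closed classes. If $\sigma=v$ is a vertex, then $\partial_\rho f(v)$ is the derivative along $\rho$, and*
$$\partial_\omega f(v)=\lim_{r\downarrow0}r^{-\alpha_\omega}\int_\omega\big(f(r\theta)-f(v)\big)\,\mu_\omega(d\theta),$$
*where $\mu_\omega$ is the quasi-stationary distribution of $\Theta$ in $\omega$.*

Theorems 1.4 and 1.5 list all standard Brownian motions on two-dimensional complexes. The functional $\partial_\omega$ is the coefficient of a corner singularity in the sense of Kondrat'ev [Ko]. It vanishes on Lipschitz functions, so no condition on smooth test functions detects its weight. For example, take a corner of angle $\xi$ in a convex polygon, with one sticky side and one purely reflecting side. Then $\alpha_\omega=\pi/(2\xi)$, and the additional parameter appears exactly when the corner is obtuse.

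For smooth domains, the form of the boundary condition is due to Wentzell [We], and processes were constructed by Sato and Ueno [SU] and, from excursions, by Watanabe [Wa]. Particular diffusions on complexes and open books appear in [BK, Bo, FW], and sticky reflected diffusions in [GV]. We know of no classification on complexes of dimension greater than one.

The closest results to Theorem 1.2 are the uniqueness theorems at corners of [VW, BP, KW, TW]; see [Ro] for an excursion approach. In those settings there is a single way to leave the corner, and the proofs use scale invariance. Costantini and Kurtz [CK] dispense with scale invariance, but require the escape probabilities from all points of a small sphere to be comparable. This already fails in the polygon above. In spirit, Theorem 1.2 is related to Blackwell's theorem on inhomogeneous finite chains [Bl] and to the finiteness of the minimal Martin boundary over a boundary point of a John domain [AHL].

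Our results have the following limits. Jumps and killing occur only at vertices. For non-standard processes (ND) is a hypothesis, and we give no criterion for it in terms of the data. Outside the cases of Theorem 1.5 we bound the number of channels but do not compute them.

## 2. Approach and Conventions

We work downward through the cells. Section 3 reduces the extension across a cell to the description of $\mathcal N_\sigma$. Section 4 proves Theorem 1.2. There we show that the passage through a small annulus is, up to a small error, comparable to a kernel of rank $N$. Conditioning an excursion to travel far could magnify this error, but an entropy estimate shows that on infinitely many scales it does not. Section 5 introduces the jumps, Section 6 constructs the standard processes, and Section 7 computes their channels. The cited tools and a geometric lemma are collected in the appendix.

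All processes are normal, right continuous and strong Markov with respect to a right continuous filtration. Killing is a jump to an isolated absorbing point $\Delta$. A *diffusion* has continuous paths. An *extension* of a process absorbed on a set is a process that coincides with it until that set is reached.

Two processes *agree* on an open set if they have the same laws when killed on leaving it. For continuous paths, agreement on each member of an open cover implies agreement on the union. This follows from the strong Markov property at successive exit times from small balls, and we refer to it as *locality*.

After rescaling, each cell $\sigma$ contains a point $y_\sigma$ whose closed ball of radius 2 lies in $\mathrm{St}(\sigma)$. By translation invariance and locality, $X$ determines $X^\sigma$ on the *tube* $\{|z|\le1\}$, with absorption on $\{|z|=1\}$. This is the meaning of "near the axis" in Theorem 1.3. Absorbing also on the axis gives the *minimal process* $X^\circ$, which is determined by $X$ on $\mathrm{St}(\sigma)\setminus\sigma$. For a vertex, $X^\circ$ is $X$ absorbed at the vertex and on the unit sphere around it. We write

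$$H=\inf\{t>0:z_t=o\},\qquad T_r=\inf\{t\ge0:|z_t|\ge r\},\qquad \Sigma_r=\{z\in\mathcal C_\sigma:|z|=r\}.$$

## 3. Extending a Process across a Cell

Consider continuous paths $w=(y,z)$ with $w(0)=(0,o)$ and $H>0$, stopped at $H$. Put $\|w\|=\sup_t|w(t)|$. The cone $\mathcal N_\sigma$ consists of the measures $n$ on such paths that are Markov at every positive time, with the transitions of $X^\circ$, and satisfy

$$n(\|w\|>r)<\infty\quad(r>0),\qquad\int 1\wedge\big(H+|y(H)|^2\big)\,dn<\infty. \tag{3.1}$$

The integrand is 1 if $H=\infty$.

**Proposition 3.1.** *The translation invariant diffusions on the tube that extend $X^\circ$ are exactly the following. In both cases the parameters are unique up to a common factor.*

*(I) Take $n\in\mathcal N_\sigma$ that dominates no finite nonzero element of $\mathcal N_\sigma$. Take $p_3\ge0$, with $p_3>0$ if $n$ is finite, a positive semidefinite matrix $a$, and a vector $b$. The excursions from the axis, translated to the origin, form a Poisson process of intensity $n$. Up to local time $t$ the process spends time $p_3t$ on the axis. Until the first infinite excursion, its displacement at inverse local time $t$ is $W_t+J_t$. Here $W$ is a Brownian motion with covariance $a$, independent of the excursions, and $J_t$ is $bt$ plus the sum of the displacements $y(H)$, those of norm at most 1 being compensated.*

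*(II) Take a probability measure $n\in\mathcal N_\sigma$ that dominates no elements of $\mathcal N_\sigma$ except its multiples, and concatenate independent excursions of law $n$.*

*Proof.* Let $(Y,Z)$ be an extension. Subtract from $Y_t$ its value at the last visit to the axis up to time $t$, if there was one. By translation invariance, the resulting process $\hat X=(\hat Y,Z)$ is right continuous and strong Markov, and it meets the axis only at the origin. Theorem A.1 gives the alternatives (I) and (II), together with $n$ and $p_3$.

In case (I), $Y$ at the inverse local time has stationary independent increments in the filtration of the excursion process. Its jumps are the displacements $y(H)$. The Lévy–Itô decomposition gives the remaining part of (3.1), the parameters $a$ and $b$, and the Gaussian part $W$. A Brownian motion and a Poisson point process in one filtration are independent. These objects determine the path.

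Conversely, let parameters of type (I) be given. Construct $\hat X$ and its local time $L$ by Theorem A.1, and take an independent $W$. For a start on the axis put

$$Y_t=Y_0+\hat Y_t+W_{L_t}+J'_t,$$

where $J'_t$ is $bL_t$ plus the compensated sum over the excursions completed by time $t$. If only displacements of norm greater than $\varepsilon$ are summed, all jumps of the resulting path have norm at most $\varepsilon$. These approximations converge locally uniformly, so $Y$ is continuous. For other starting points, run $X^\circ$ first.

Let $T$ be a stopping time. The evolution after $T$ is given by the same construction, applied to $\hat X_{T+\cdot}$ and $W_{L_T+\cdot}-W_{L_T}$. Conditionally on all of $\hat X$, the time $L_T$ is a stopping time of $W$. Hence the second process is a Brownian motion independent of $\hat X$ and of the past. Conditionally on all of $W$, the strong Markov property of $\hat X$ applies at $T$. Thus $(Y,Z)$ is strong Markov. Case (II) is the same, with a finite sum and no $W$. ∎

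**Definition 3.2.** A cell of positive dimension is *diffusive* if its model is of type (I), the matrix $a$ is positive definite, and $n(\|w\|>r)=o(r^{-2})$ as $r\downarrow0$.

## 4. Counting the Channels

We assume the hypotheses of Theorem 1.2. If $N=0$, then (ND) shows that no cell lies above $\sigma$, and $\mathcal N_\sigma=\{0\}$. So let $N\ge1$. The normal component $Z$ of $X^\circ$ is Markov. For $z\in\Sigma_r$ put

$$P_r(z,\cdot)=\mathbb P_z(Z_{T_{2r}}\in\cdot\,,\ T_{2r}<H).$$

### 4.1. Crossing an Annulus

**Lemma 4.1.**

1. *There is $c_0>0$ such that $P_r(z,\Sigma_{2r})\ge c_0$ for all small $r$ and all $z\in\Sigma_r$.*
2. *For each $\varepsilon>0$ there is $c_1>0$ with the following property. For all small $r$ there are finite measures $\pi_\tau$ and Borel functions $g_\tau\ge0$, indexed by the diffusive cells above $\sigma$, and a positive kernel $\mathcal E$ of mass at most $\varepsilon$, such that*
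$$c_1\sum_\tau g_\tau(z)\,\pi_\tau\ \le\ P_r(z,\cdot)-\mathcal E(z,\cdot)\ \le\ \sum_\tau g_\tau(z)\,\pi_\tau\qquad(z\in\Sigma_r). \tag{4.1}$$

*Proof.* Place the origin at $y_\sigma$ and measure lengths in units of $r$. Every bounded region of $\mathbb R^k\times\mathcal C_\sigma$ then belongs to $K$ once $r$ is small. A cell $\tau$ above $\sigma$ becomes $\mathbb R^k\times\tau'$, where $\tau'$ is a cell of $\mathcal C_\sigma$. We prove part 2 first.

*Step 1: reaching a diffusive cell.* With $c$ from (ND), choose $m$ such that $(1-c)^m\le\varepsilon/3$. For diffusive $\tau$ define the compact set

$$F_\tau=\{z\in\tau':\ \tfrac12\le|z|\le\tfrac32,\ \operatorname{dist}(z,\partial\tau')\ge c/(2m)\}.$$

Let $S$ be the first time at which $Z$ is in $\bigcup_\tau F_\tau$. A path that moves a distance $1/2$ must leave $m$ successive balls of radius $1/(2m)$, each centered at the exit point of the previous one. Applying (ND) in each ball gives $\mathbb P_z(T_2<H\wedge S)\le\varepsilon/3$.

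*Step 2: spreading out in that cell.* By translation invariance we may restart at $x\in\{0\}\times F_\tau$. Use Proposition 3.1 for the cell $\tau$, counting local time in units of $r^2$. The law of $W$ then does not depend on $r$.

For $\gamma>0$, let $G$ be the event that, up to local time 1, we have $|J|\le\gamma$ and all excursions from $\tau$ are finite with $\|w\|\le\gamma$. The pair $(G,J)$ is independent of $W$. A Lévy process without Gaussian part vanishes under diffusive scaling at small times. Together with Definition 3.2, this gives $\mathbb P(G)\to1$ as $r\downarrow0$. On $G$ the model $X^\tau$ stays within $2\gamma$ of $x+W$.

Choose a convex open subset $U$ of the cell that contains $\{0\}\times F_\tau$ and is relatively compact in $\mathbb R^k\times(\tau'\cap\{|z|<2\})$. Choose $\gamma$ so small that

- the closed $2\gamma$-neighborhood of $U$ lies in $\mathrm{St}(\tau)\cap\{|z|<2\}$, and
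- the closed $3\gamma$-neighborhood of $\{0\}\times F_\tau$ within the cell lies in $U$.

Let $F'$ be the closed $2\gamma$-neighborhood of $\{0\}\times F_\tau$ within the cell. Choose $t\in(0,1]$ with $\mathbb P(\sup_{s\le t}|W_s|>\gamma)\le\varepsilon/3$.

Call the continuation *good* if $G$ occurs, $x+W$ stays in $U$ until time $t$, and $x+W_t+J_t\in F'$. For small $r$ this has probability at least $1-2\varepsilon/3$. A good path stays in $\{0<|z|<2\}$ until inverse local time $t$. Its position at that stopping time has the density

$$\mathbb E\big[p^U_t(x,x'-J_t);\,G\big],\qquad x'\in F',$$

where $p^U$ is the Dirichlet heat kernel of $W$ in $U$. Both arguments range over a compact subset of $U$. The density therefore lies between two positive constants $c'$ and $C'$ that do not depend on $r$, $x$ or $x'$. We may take the same constants for all $\tau$. Put

$$\pi_\tau=\int_{F'}\mathbb P_{x'}(Z_{T_2}\in\cdot\,,T_2<H)\,dx',\qquad g_\tau(z)=C'\,\mathbb P_z(S<T_2\wedge H,\ Z_S\in F_\tau).$$

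Let $\mathcal E$ be the contribution to $P_r$ of the paths that have no good continuation after a time $S<T_2$. The strong Markov property gives (4.1) with $c_1=c'/C'$.

For part 1 take $m=1$. With probability at least $c$ the process reaches some $F_\tau$, say at $x=(0,z)$. Choose $\gamma<1/3$ so that, for all such $z$, the $3\gamma$-neighborhood of the segment from $(0,z)$ to $(0,6z)$ lies in $\mathrm{St}(\tau)$. With probability bounded below, $G$ occurs and $x+W$ follows this segment within distance $\gamma$ during $[0,1]$. Then $T_2<H$. ∎

### 4.2. The Entropy Estimate

Fix $r_0\le 1$ such that Lemma 4.1(1) holds for $r\le r_0$. Put $r_j=2^{-j}r_0$ and $h(z)=\mathbb P_z(T_{r_0}<H)$. Then $h\ge c_0^{\,j}$ on $\Sigma_{r_j}$. For $n\in\mathcal N_\sigma$ let

$$\nu_j=n\big(z(T_{r_j})\in\cdot\,,\ T_{r_j}<\infty\big),\qquad\text{so that}\qquad\nu_jP_{r_j}=\nu_{j-1}.$$

Let $\mathcal H_j$ be the $\sigma$-field of the path after $T_{r_j}$, translated so that $y(T_{r_j})=0$. On $\{T_{r_j}<\infty\}$, the restriction of $n$ to $\mathcal H_j$ is determined by $\nu_j$. The fields $\mathcal H_j$ increase. They generate the whole $\sigma$-field, because $T_{r_j}\downarrow0$ and the path is continuous.

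**Lemma 4.2.** *Among any $N+1$ nonzero elements of $\mathcal N_\sigma$, two are not mutually singular.*

*Proof.* Since $h>0$, we may normalize each of them by $n(T_{r_0}<\infty)=1$. Then $\mu_j=h\nu_j$ is a probability measure. So is

$$\Gamma_j(dz,dz')=\varrho\,\mu_j(dz)P_{r_j}(z,dz'),\qquad\varrho=h(z')/h(z),$$

whose marginals are $\mu_j$ and $\mu_{j-1}$. The following sum therefore telescopes:

$$\sum_{j=1}^J\int\log\varrho\,d\Gamma_j=-\int\log h\,d\mu_J\le J\log(1/c_0).$$

Also $\int\log^-\varrho\,d\Gamma_j\le1$, because $\varrho\log^-\varrho\le1$. With $\Lambda=1+\log(1/c_0)$ we obtain

$$\sum_{j=1}^J\int\log^+\varrho\,d\Gamma_j\le\Lambda J.$$

Sum this over the $N+1$ measures. It follows that there are infinitely many $j$ at which each of them satisfies $\int\log^+\varrho\,d\Gamma_j\le2(N+1)\Lambda$. At these $j$ we have $\Gamma_j(\varrho>M)\le1/2$, where $M=e^{4(N+1)\Lambda}$.

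Apply Lemma 4.1(2) with $\varepsilon=1/(4M)$, at a large $j$ of this kind. Splitting according to whether $\varrho>M$ gives

$$\iint\nu_j(dz)\,\mathcal E(z,dz')\,h(z')\le\tfrac12+M\varepsilon=\tfrac34 .$$

By the upper bound in (4.1), some $\tau$ satisfies $\nu_j(g_\tau)\,\pi_\tau(h)\ge1/(4N)$. By the lower bound,

$$\mu_{j-1}\ \ge\ \frac{c_1}{4N}\cdot\frac{h\,\pi_\tau}{\pi_\tau(h)}.$$

There are only $N$ cells $\tau$, so two of the $N+1$ measures use the same one. Some pair $n,n'$ does so for infinitely many $j$.

Let $Q,Q'$ be the restrictions of $n,n'$ to $\{T_{r_0}<\infty\}$. On $\mathcal H_{j-1}$ these probability measures are obtained from $\mu_{j-1}$ and $\mu'_{j-1}$ by the same Markov kernel. Hence $|Q(A)-Q'(A)|\le1-c_1/(4N)$ for all $A\in\bigcup_j\mathcal H_j$, and then for all measurable $A$. So $n$ and $n'$ are not mutually singular. ∎

*Proof of Theorem 1.2.* Let $\mathcal F_{0+}$ be the germ field at time zero. Restricting an element of $\mathcal N_\sigma$ to a germ event gives another element of $\mathcal N_\sigma$.

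Moreover, if $n,n'\in\mathcal N_\sigma$ and $\bar n=n+n'$, then $dn/d\bar n$ is $\mathcal F_{0+}$-measurable. Indeed, the density on $\mathcal H_j$ is $(d\nu_j/d\bar\nu_j)(z(T_{r_j}))$. By martingale convergence on each set $\{T_{r_i}<\infty\}$, these densities tend to $dn/d\bar n$.

By Lemma 4.2, there is a largest $d\le N$ for which mutually singular nonzero $n_1,\dots,n_d\in\mathcal N_\sigma$ exist. Given $n\in\mathcal N_\sigma$, put $\bar n=n+\sum_in_i$. By maximality, $\mathcal F_{0+}$ is generated under $\bar n$ by at most $d$ atoms. The $n_i$ have germ-measurable densities with disjoint supports. Hence there are exactly $d$ atoms, and each $n_i$ is a multiple of the restriction of $\bar n$ to one of them. The density of $n$ is constant on each atom, so $n$ is a nonnegative combination of the $n_i$. Mutual singularity gives uniqueness. ∎

The proof also shows that *the germ field is trivial under each channel*.

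**Remark 4.3.** Some nondegeneracy is necessary. Divide the plane into quadrants. Move with velocity $(-1,2)$ in the first quadrant, and with the correspondingly rotated velocities in the others. A continuum of spirals leaves the origin in finite time, and each carries its own excursion measure.

On the other hand, (ND) allows oblique reflection. It holds, for instance, for the semimartingale reflecting Brownian motions in an orthant of [TW]. Their rescalings are tight by the oscillation inequality, and every limit is again such a process, possibly with some coordinates unconstrained, and so spends no time on the boundary. We do not use this below.

## 5. Introduction of Non-Local Jumps

Let $v$ be a vertex, and let $\mathbb P^\circ_x$ denote the laws of its minimal process. A measure $p_4$ on $K\setminus\{v\}$ is *admissible* if it is finite outside $B(v,1)$ and the mixture $\int_{B(v,1)}\mathbb P^\circ_x\,p_4(dx)$ satisfies (3.1).

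**Lemma 5.1.** *Let $X^0$ be a Brownian motion on $K$ that is absorbed at all vertices. Its extensions correspond bijectively to the choices of Feller–Wentzell data at all vertices.*

*Proof.* Enumerate the vertices as $v_1,\dots,v_m$. For an extension $X$, let $X^j$ be $X$ absorbed at $v_{j+1},\dots,v_m$. Then $X^j$ extends $X^{j-1}$ at the single point $v_j$. Conversely, every sequence of such one-point extensions ends in an extension of $X^0$. So it suffices to apply Theorem A.1 at each step.

Split an excursion measure of $X^{j-1}$ at $v_j$ according to its starting point:

$$n=p_1\delta_{[\Delta]}+n^c+\int\mathbb P^{j-1}_x\,p_4(dx).$$

Here $[\Delta]$ is the dead path, and $n^c$ is carried by $\{w(0)=v_j\}$. The paths of $n^c$ are continuous up to $T_1\wedge H$. Stopping them at $T_1$ is a bijection onto $\mathcal N_{v_j}$, whose inverse continues them with $X^{j-1}$. Thus $n^c=\sum_ip_2^in_i$. The integrability conditions of Theorem A.1 say that $p_1$ is finite and $p_4$ is admissible.

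Since the channels are mutually singular, $n^c$ dominates no finite nonzero excursion measure exactly when $p_2^i=0$ for all finite channels. In that case $n$ is infinite exactly when $\sum_ip_2^i>0$ or $p_4$ is infinite. The measures in case (II) of Theorem A.1 are the finite channels. ∎

*Proof of Theorem 1.3.* Part 1 follows from Proposition 3.1 and Theorem 1.2, by the last paragraph of the preceding proof.

For part 2, suppose that $X$ is known on the stars of the cells above $\sigma$, where $\dim\sigma\ge1$. Then the minimal process is known. The data at $\sigma$ determines $X^\sigma$ on the tube and, by locality, determines $X$ on $\mathrm{St}(\sigma)$. Downward induction determines $X$ until its first visit to $V$, and Lemma 5.1 finishes the proof.

For part 3, let $f=\mathbb E_\cdot\int_0^\infty e^{-\lambda t}g(X_t)\,dt$ with $\lambda>0$ and $g$ bounded, $g(\Delta)=0$. Then $Af=\lambda f-g$. Put

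$$\Phi(w)=\int_0^He^{-\lambda t}\big(g(w_t)-\lambda f(v)\big)\,dt,$$

where $H$ is the hitting time of $v$. Formula (A.1) reads $p_3Af(v)=n(\Phi)$. For $x\neq v$, including $x=\Delta$, the strong Markov property gives $\mathbb E_x\Phi=f(x)-f(v)$. Since $|\Phi|\le C(1\wedge H)$, applying this at $T_r$ and using dominated convergence gives $n_i(\Phi)=\partial_if(v)$. Inserting the decomposition of $n$ yields (1.1). ∎

## 6. Gluing the Cells Together

For a standard Brownian motion the models are products $(B,Z^\tau)$ of a standard Brownian motion and an independent diffusion $Z^\tau$ on $\mathcal C_\tau$. A family of such factors is *compatible* if, whenever $\pi$ lies above $\tau$, the process $Z^\tau$ agrees with $(B,Z^\pi)$ on the star of $\pi$ in $\mathcal C_\tau$.

Let $m(z)$ be the dimension of the cell of the cone that contains $z$. We carry two properties through the induction.

- **(R)** The process $|Z^\tau_t|^2-\int_0^tm(Z^\tau_s)\,ds$ is a local martingale with bracket $4\int_0^t|Z^\tau_s|^2ds$.
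- **(ND′)** For $B$ of any positive dimension, $(B,Z^\tau)$ satisfies (ND) for all sufficiently small balls in its state space.

**Lemma 6.1.** *Suppose that compatible factors with (R) and (ND′) are given for all cells of positive dimension of a complex $K'$. Then there is a nondegenerate standard Brownian motion on $K'$, absorbed at the vertices, with these factors.*

*Proof.* Paste the models as in Appendix A.2. From a point $x$, take $y$, $\tau$ and $\varepsilon_l$ from Lemma A.2, with $\varepsilon=1\wedge\operatorname{dist}(x,V)$. Run the model of $\tau$ until it is at distance $2\varepsilon_l$ from $y$.

By (R), the squared distance from $y$ has drift at most $\dim K'$. The step therefore ends before time $t$ with probability at most $(\varepsilon_l^2+t\dim K')/(4\varepsilon_l^2)$. Hence, in bounded time, only finitely many steps start outside any given neighborhood of $V$. The pasted process either runs forever or converges to a vertex, where we absorb it.

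By Lemma A.2, a small ball $B(x,r)$ that contains no vertex has a concentric ball of radius $\eta r$ inside one star. Applying (ND′) to the ball of radius $\eta r/2$ gives (ND). ∎

Suppose now that the factors above $\sigma$ have been constructed. Lemma 6.1 with $K'=\mathcal C_\sigma$ gives a process $Z^\circ$ absorbed at $o$.

**Lemma 6.2.** *Every diffusion $Z$ on $\mathcal C_\sigma$ that extends $Z^\circ$, including $Z^\circ$ itself, satisfies (R).*

*Proof.* On the star of a cell $\tau$ we have $|Z|^2=|B|^2+|Z^\tau|^2$. So (R) holds away from $o$.

Choose a convex $C^2$ function $\chi$ that vanishes near 0 and has slope 1 on $[1,\infty)$, and put $\chi_\varepsilon(u)=\varepsilon\chi(u/\varepsilon)$. Itô's formula applies to $\chi_\varepsilon(|Z|^2)$ and to its square, since both vanish near $o$. As $\varepsilon\downarrow0$, we have $\chi'_\varepsilon(u)\to\mathbf 1_{u>0}$ and $u\chi''_\varepsilon(u)\to0$, boundedly. Since $m(o)=0$, the limit is (R). ∎

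Before time $H$ we have $m\ge1$. So $|Z|$ is a Brownian motion plus an increasing process, and $|Z_t|^2-t$ is a local submartingale. For $0<|z|\le r$ this gives

$$\mathbb P_z(T_r<H)\ge|z|/r,\qquad\mathbb E_z(T_r\wedge H)\le r^2\,\mathbb P_z(T_r<H). \tag{6.1}$$

From now on $h(z)=\mathbb P_z(T_1<H)$, with $h=1$ outside the unit ball. By (6.1), a jump measure is admissible exactly when $\int h\,dp_4<\infty$. On a metric graph $h(z)=1\wedge|z|$, and this is the condition of [W2].

The excursion measures of $(B,Z^\circ)$ are those of $Z^\circ$ with an independent Brownian motion adjoined, since both are determined by their hitting distributions on the spheres. We identify the two cones. For $n\in\mathcal N_\sigma$ and $r\le1$, (6.1) and Doob's inequality for $B$ give

$$n(T_r<\infty)\le C/r,\qquad n(T_r\wedge H)\le Cr,\qquad n(\|w\|\ge r)\le C/r. \tag{6.2}$$

We will also need a converse: *every family of finite measures $\nu_r$ on $\Sigma_r$, $r=2^{-j}$, with $\nu_rP_r=\nu_{2r}$ comes from an element of $\mathcal N_\sigma$.* To see this, join the pieces of path between successive spheres by Kolmogorov's extension theorem. By (6.1), the time from $T_{r'}$ to $T_r\wedge H$ has integral at most $r^2\nu_r(\Sigma_r)$, uniformly in $r'<r$. So the paths start from $o$ at a finite time, and (3.1) holds.

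Theorem 1.2 applies to $Z^\circ$ at the vertex $o$. Choose data there with $p_1=0$ and $p_4=0$, and let $Z^\sigma$ be the diffusion given by Lemma 5.1. For data of type I, $B$ at the inverse local time is a Brownian motion subordinated by a subordinator of drift $p_3$. Hence $(B,Z^\sigma)$ has $a=p_3I$ and $b=0$. By (6.2), the cell $\sigma$ is diffusive exactly when it is sticky.

**Lemma 6.3.** *$Z^\sigma$ satisfies (ND′).*

*Proof.* Let $B$ have dimension $k$, fix $\gamma>0$ with $32k\gamma^2\le1$, and start at $(y,z)$. If $|z|\ge\gamma r$, then (ND) for the radius $r$ follows from the cells above $\sigma$, as in Lemma 6.1.

Otherwise let $S$ be the first time at which $|Z^\sigma|=\gamma r$ or, if $\sigma$ is sticky, $Z^\sigma=o$. Before $S$ the process spends no time at $o$, so (R) gives $\mathbb ES\le\gamma^2r^2$. With probability at least $1/2$, therefore, $B$ moves less than $r/4$ by time $S$. At that time the process is either on the diffusive axis, which has no boundary, or in the previous case. ∎

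*Proof of Theorem 1.4.* For a maximal cell the normal cone is a point, and the only data is $p_3>0$. Lemmas 6.1–6.3 construct, by downward induction, compatible factors with the chosen data. Lemma 6.1 with $K'=K$ and then Lemma 5.1 complete the construction.

Conversely, let $X$ be a standard Brownian motion, and suppose that on the stars above $\sigma$ it agrees with factors constructed in this way. On the unit ball, the normal component of $X^\sigma$ then extends $Z^\circ$. By Proposition 3.1 with $k=0$, it agrees there with one of the processes $Z^\sigma$. By locality, $X$ agrees with $(B,Z^\sigma)$ on $\mathrm{St}(\sigma)$. Induction and Lemma 5.1 show that $X$ is among the constructed processes. Uniqueness is Theorem 1.3(2). ∎

## 7. Computing the Channels

We work on $\mathcal C_\sigma$ with $Z=Z^\circ$, and put $r_j=2^{-j}$.

### 7.1. Following a Sticky Cell

**Lemma 7.1.** *Let $\tau$ be a sticky cell of positive dimension in $\mathcal C_\sigma$, let $s\le1$, and put $D=\tau\cap\{|z|<s\}$. Start in $D$ and realize $Z$, while it is in $\mathrm{St}(\tau)$, as $(B,Z^\tau)$. Let $T$ be the exit time of $B$ from $D$. There is a stopping time $S\le T$ with $\mathbb P(S<T)\le Cs$ such that $Z$ stays in $\mathrm{St}(\tau)\cap\{|z|<s\}$ during $[0,S]\cap[0,T)$, and $Z_T=B_T$ on $\{S=T\}$.*

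*Proof.* Let $\delta$ be the distance to $\partial D$ within $\tau$, and take $\kappa\le1/2$ from Lemma A.2. Let $S$ be the first time before $T$ at which an excursion $w$ from $\tau$, begun at a point $y$, reaches $|w|=\kappa\delta(y)$. Put $S=T$ if there is no such time. Lemma A.2 gives the assertion on the location of $Z$. An excursion in progress at time $T$ would have reached $|w|\ge\delta(y)$, so $Z_T=B_T$ on $\{S=T\}$.

Normalize $p_3=1$, so that local time is the time spent on $\tau$. The compensation formula and (6.2) give

$$\mathbb P(S<T)\le C\,\mathbb E\int_0^T\delta(B_t)^{-1}dt .$$

The function $\delta$ is the minimum of finitely many functions $\delta_i\le s$, namely $s-|y|$ and the distances to the hyperplanes bounding $\tau$. Each $\delta_i(B)$ is a Brownian motion with nonpositive drift. The function $\psi(u)=2u\log(es/u)$ increases on $(0,s]$ and has $\psi''=-2/u$. By Itô's formula, $\mathbb E\int_0^T\delta_i(B_t)^{-1}dt\le\psi(s)=2s$. ∎

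### 7.2. The Channel of a Ray

Let $\rho$ be a sticky ray with unit vector $e$. Let $U_\rho$ be the union of $\rho$ and the cells that $Z^\rho$ can visit when started at its apex. Call a bounded function $u\ge0$ *harmonic below $s_0$* if $u(o)=0$ and $u(z)=\mathbb E_zu(Z_{T_{s_0}\wedge H})$ for $|z|\le s_0$.

For $s/2\le x<s\le s_0\le1$, Lemma 7.1 and the gambler's ruin formula give

$$u(xe)-\frac xs\,u(se)=\mathbb E\big[u(Z_S)-u(B_T);\,S<T\big]. \tag{7.1}$$

Consequently,

$$\Big|\frac{u(xe)}x-\frac{u(se)}s\Big|\le C\sup\{u(z):z\in U_\rho,\ |z|\le s\}. \tag{7.2}$$

An excursion measure *follows* $\rho$ if almost every path visits $\rho$ at arbitrarily small times.

**Lemma 7.2.**

1. *Suppose that $n$ follows $\rho$, that $u$ is harmonic below $s$, and that $u(xe)/h(xe)\to\ell<\infty$ as $x\downarrow0$. Then $n(u(Z_{T_s});T_s<\infty)=\ell\,n(T_1<\infty)$.*
2. *If $h(z)\le C|z|^q$ on $U_\rho$ for some $q>0$, then exactly one channel $n_\rho$ follows $\rho$. It is infinite, and at a vertex $\partial_\rho$ is the derivative along $\rho$.*

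*Proof.* (1) Let $S_j$ be the first visit to $\rho$ after $T_{r_j}$, so that $S_j\downarrow0$. For $s'<s$ the strong Markov property gives

$$n(u(Z_{T_s});T_s<\infty)=\lim_j n(u(Z_{S_j});S_j<T_{s'}),\qquad n(T_1<\infty)=\lim_jn(h(Z_{S_j});S_j<T_{s'}).$$

On these events $|Z_{S_j}|<s'$. Now let $s'\downarrow0$.

(2) For $0\le f\le1$, the function $u(z)=\mathbb E_z[f(Z_{T_r});T_r<H]$ is at most $h/r$, by (6.1). Summing (7.2) over dyadic scales shows that

$$\nu_r=\lim_{x\downarrow0}x^{-1}\,\mathbb P_{xe}(Z_{T_r}\in\cdot\,,\ T_r<H)$$

exists in total variation. This consistent family defines $n_\rho\in\mathcal N_\sigma$. By (6.1), $\nu_r$ has mass at least $1/r$, so $n_\rho$ is infinite.

Apply the same summation to $u(z)=\mathbb P_z(Z_{T_s}\ne se,\ T_1<H)$, which satisfies $u\le h$ and $u(se)=0$. We obtain

$$n_\rho(Z_{T_s}\ne se,\ T_1<\infty)\le Cs^q.$$

By the Borel–Cantelli lemma, $Z_{T_{r_j}}=r_je$ for all large $j$, almost everywhere on $\{T_1<\infty\}$. This is a germ event and $h>0$, so it holds almost everywhere. Thus $n_\rho$ follows $\rho$, and distinct rays give mutually singular measures. By part 1, every channel that follows $\rho$ is a multiple of $n_\rho$. This applies to the channels occurring in the decomposition of $n_\rho$, so $n_\rho$ is a channel.

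Finally, let $f$ be in the domain of the generator. By (6.1), $\mathbb E_{xe}(T_r\wedge H)\le r\,h(xe)\le Crx$. Dynkin's formula then gives

$$\frac{f(xe)-f(o)}x=x^{-1}\,\mathbb E_{xe}\big[f(Z_{T_r})-f(o);T_r<H\big]+O(r).$$

Let $x\downarrow0$ and then $r\downarrow0$. ∎

### 7.3. The Case of Sticky Cells

*Proof of Theorem 1.5(1).* A pointed polyhedral cone of dimension at least two lies in a dihedral wedge of some angle $\xi<\pi$. For $1<q'<\pi/\xi$, the planar wedge $\{|\theta|<\xi/2\}$ carries the harmonic function $r^{q'}\cos(q'\theta)$, which is comparable to $r^{q'}$. The maximal and Burkholder–Davis–Gundy inequalities then give, for $1<q<q'$ and the exit time $T$ from the cone,

$$\mathbb E_x\sup_{t\le T}|B_t|^q\le C|x|^q .$$

Consider the auxiliary process that runs as a Brownian motion in its current cell, continues in the face that it hits, and stops on a ray or at $o$. It has at most $\dim\mathcal C_\sigma$ stages, so it satisfies the same moment bound for some $q>1$. Lemma 7.1 couples it with $Z$, stage by stage. Writing $H'$ for the first time at which $Z$ is on a ray or at $o$, we obtain

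$$\mathbb P_z(T_{\lambda r}<H')\le C\lambda^{-q}+C\lambda r\le\frac1{2\lambda}\qquad(z\in\Sigma_r), \tag{7.3}$$

for a fixed large $\lambda$ and all small $r$.

Let $n$ be a channel and let $s$ be small. By (6.2) and (7.3), the paths that reach radius $s$ without visiting a ray have mass at most $C\lambda^js^{-1}(2\lambda)^{-j}$ for every $j$. So this mass is zero. By triviality of the germ field, $n$ follows some ray.

By (7.3) and Lemma 7.1 on the rays, $\mathbb P_z(H<T_{2\lambda r})\ge1/8$ for $z\in\Sigma_r$ and small $r$. Iterating gives $h(z)\le C|z|^{q''}$ for some $q''>0$. Lemma 7.2(2) now applies to every ray. ∎

### 7.4. Two-Dimensional Cones

Let $\dim\mathcal C_\sigma\le2$. Near a non-sticky ray, $Z$ is a reflected planar Brownian motion whose excursions are sent independently into the sectors. The planar skew product and locality therefore give the following description, valid until a sticky ray is hit. In the clock $\int|Z|^{-2}dt$, the process $\log|Z|$ is a Brownian motion, and the direction of $Z$ is an independent copy of $\Theta$.

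Fix a class $\omega$ with exponent $\alpha$. The process $\Theta$ leaves $\omega$ only at one of finitely many boundary vertices, and it never returns. Its killed semigroup $P^\omega_t$ is compact on $C_0(\omega)$.

Let $\Pi$ be the kernel that carries the direction from radius $r$ to radius $2r$ without leaving $\omega$. It is the average of $P_t^\omega$ over the time a Brownian motion needs to rise by $\log2$. So $\Pi$ is compact, and it maps nonzero nonnegative functions to strictly positive ones. By the Jentzsch–Krein–Rutman theorem, its spectral radius is a simple dominant eigenvalue. Let $\phi>0$ be the eigenfunction and $\mu=\mu_\omega$ the eigenmeasure, normalized by $\mu(1)=\mu(\phi)=1$. These are also the principal eigenvectors of $P_t^\omega$, which commutes with $\Pi$. Hence

$$2^{\alpha j}\,\Pi^j\to\phi\otimes\mu\quad\text{in operator norm},\qquad\Pi1\le C\phi. \tag{7.4}$$

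For the last inequality, note that at distance $\delta$ from a boundary vertex we have $\Pi1\le C\delta$ by gambler's ruin, while $\phi$ is a positive multiple of $\sin(\alpha\delta)$.

For $\theta\in\mathcal L$, let $\beta(\theta)$ be the minimum of 1 and the exponents of the classes reachable from $\theta$, its own class included.

**Lemma 7.3.** *For $r\le1$ we have $h(r\theta)\ge c(\theta)\,r^{\beta(\theta)}$ with $c(\theta)>0$. If $0<q<\beta(\theta)$, then $h(r\theta)\le C_q\,r^q$.*

*Proof.* By (6.1), $h(r\theta)\ge r$. For $\theta\in\omega$, stopping the martingale $|Z|^\alpha\phi(Z/|Z|)$ gives $h(r\theta)\ge r^\alpha\phi(\theta)/\|\phi\|_\infty$. With a fixed positive probability, a given point of a reachable class is attained while the radius changes by a factor of at most 2. This proves the lower bound.

On a sticky ray, (7.2) with $h\le1$ gives $h(re)\le Cr\log(2/r)\le C_qr^q$. For other $\theta$, let $\varsigma$ be the time $\Theta$ needs to reach a sticky ray. It passes through each class at most once, so $\mathbb E_\theta e^{q^2\varsigma/2}\le C_q$. With an independent Brownian motion $W$, the skew product gives

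$$h(r\theta)\le C_q\,\mathbb E\sup_{t\le\varsigma}(re^{W_t})^q\le2C_q\,r^q\,\mathbb E_\theta e^{q^2\varsigma/2}.\qquad∎$$

*Proof of Theorem 1.5(2).* By triviality of the germ field, a channel either follows a sticky ray or avoids the sticky rays at all small times. In the second case it *starts in* a class $\omega$, meaning that its direction lies in $\omega$ at all small times. This is because there are finitely many classes and none is re-entered.

*Step 1: channels that follow a sticky ray $\rho$.* Suppose that no closed class is reachable from the sectors with positive weight at $\rho$. Then $\beta>0$ on $U_\rho$, and Lemmas 7.3 and 7.2 give exactly one such channel.

Suppose instead that a closed class is reachable from such a sector $\tau$. Then $h$ is bounded below on compact sets of directions in $\tau$, uniformly in the radius. Apply Lemma 7.1 with starting point $se/2$. By Brownian scaling, excursions that begin in $[s/4,3s/4]e$ and trigger $S$ inside $\tau$, at distance at least $\kappa s/8$ from $\rho$, occur at rate at least $c/s$.

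The expected time that $B$ spends in this segment before $T$ is a constant times $s^2$. The part after $S$ is $O(s^3)$ by Lemma 7.1, and the part spent in excursions before $S$ is $O(s^3)$ by (6.2). Hence $\mathbb E[h(Z_S);S<T]\ge c's$ for small $s$, and (7.1) gives

$$\frac{h(se/2)}{s/2}\ \ge\ \frac{h(se)}s+2c'-C\,h(se).$$

Since $h(se)\to0$, it follows that $h(xe)/x\to\infty$.

Now let $u(z)$ be the probability of reaching radius $s$ before $H$ without having entered a closed class. This function vanishes on the closed classes and is at most $h/s$. Repeat the upper bound of Lemma 7.3, stopping $\Theta$ also on the closed classes. It gives $u(z)\le C|z|^q$ for some $q>0$. By (7.2), $u(xe)\le Cx$, and so $u(xe)/h(xe)\to0$.

By Lemma 7.2(1), a channel following $\rho$ would be in a closed class at $T_s$ for every small $s$. Since closed classes cannot be left, it would never visit $\rho$. So no channel follows $\rho$.

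*Step 2: channels that start in a class $\omega$.* Let $n$ be such a channel, and let $\zeta$ be the time at which its direction leaves $\omega$. Let $\lambda_j$ be the distribution of the direction at $T_{r_j}$ on $\{T_{r_j}<\zeta\}$. Then $\lambda_j\Pi=\lambda_{j-1}$, so $\lambda_j(\phi)=c\,r_j^{-\alpha}$ for some $c>0$. By the inequality in (7.4), $\lambda_j$ has mass $O(r_j^{-\alpha})$. Letting $J\to\infty$ in $\lambda_j=\lambda_J\Pi^{J-j}$ and using (7.4) gives $\lambda_j=c\,r_j^{-\alpha}\mu$.

Write $\mathbb P_{r\mu}$ for the law with starting point $r\theta$, where $\theta$ has distribution $\mu$. The hitting distributions of $n/c$ must then be

$$\nu_s=\lim_{j\to\infty}r_j^{-\alpha}\,\mathbb P_{r_j\mu}(Z_{T_s}\in\cdot\,,\ T_s<H). \tag{7.5}$$

This limit is increasing, since $\mu\Pi=2^{-\alpha}\mu$. In particular, at most one channel starts in $\omega$. By (6.1), the measures (7.5) are finite exactly when the increasing sequence

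$$m_j=r_j^{-\alpha}\int h(r_j\theta)\,\mu(d\theta)$$

is bounded.

If it is bounded, (7.5) defines $n_\omega\in\mathcal N_\sigma$. The paths that stay in $\omega$ until $T_{r_j}$ and later reach radius 1 have mass at least $m_j$, and $m_j\uparrow n_\omega(T_1<\infty)$. So $n_\omega$ starts in $\omega$, and by the uniqueness just proved it is a channel.

It remains to decide when $(m_j)$ is bounded. If $\omega$ is closed, then $m_j=1$ and $n_\omega$ is a probability measure. Otherwise $\alpha>0$, any such channel is infinite, and

$$m_j-m_{j-1}=r_j^{-\alpha}\,\mathbb E_{r_j\mu}\big[h(Z_\zeta);\ \zeta<T_{2r_j}\big].$$

Each boundary vertex $\theta$ of $\omega$ is hit at a radius comparable to $r_j$ with probability bounded below. If $\beta(\theta)\le\alpha$ for one of them, Lemma 7.3 shows that the differences are bounded below. If $\beta(\theta)>\alpha$ for all of them, it shows that the differences decay geometrically. The latter condition says exactly that $\alpha<1$ and that $\alpha<\alpha_{\omega'}$ for every other reachable class $\omega'$.

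Finally, $r^{-\alpha}\int(f(r\theta)-f(v))\,\mu(d\theta)$ equals $n_\omega(f(w(T_r))-f(v);\,T_r<\zeta)$. This converges to $\partial_\omega f(v)$ by the dominated convergence argument of Section 5. ∎

## Appendix A. Tools

### A.1. Excursions from a Point

Let $X^\circ$ be a process on a separable metric space that is absorbed at a point $o$, and let $H$ be the first positive hitting time of $o$. An *excursion measure* is a measure $n$ on right continuous paths with $H>0$, stopped at $H$, such that:

- $n$ is Markov with the transitions of $X^\circ$ at each positive time, and also at time zero on $\{w(0)\ne o\}$;
- the paths that leave any given neighborhood of $o$ have finite mass;
- $n(1\wedge H)<\infty$.

**Theorem A.1** (Itô [It], Salisbury [Sa]). *The extensions of $X^\circ$ are exactly the following.*

*(I) The concatenation of a Poisson process of excursions of intensity $n$, with time $p_3\ge0$ spent at $o$ per unit of local time. Here $p_3>0$ or $n$ is infinite, and $n$ dominates no finite nonzero excursion measure carried by $\{w(0)=o\}$.*

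*(II) The concatenation of independent excursions of law $n$. Here $n$ is a probability measure carried by $\{w(0)=o\}$ that dominates no excursion measures except its multiples.*

*The parameters are unique up to a common factor. In case (I) the resolvent satisfies*

$$R_\lambda g(o)\,\big(\lambda p_3+n(1-e^{-\lambda H})\big)=p_3\,g(o)+n\Big(\int_0^He^{-\lambda t}g(w_t)\,dt\Big). \tag{A.1}$$

### A.2. Pasting and the Size of Stars

We use the pasting theorem of Courrège and Priouret [CP]; see also [Na, W3]. Suppose that finitely many open sets carry diffusions that agree on the overlaps. Running these diffusions one after another gives a continuous strong Markov process, defined up to the time at which the switches accumulate, that agrees with each of them.

**Lemma A.2.** *For each complex there are $\kappa\in(0,1/2]$ and $\eta>0$ with the following properties.*

1. *For $y$ in a cell $\tau$, the closed ball of radius $\kappa\,(1\wedge\operatorname{dist}(y,\partial\tau))$ around $y$ in $\mathbb R^{\dim\tau}\times\mathcal C_\tau$ lies in $\mathrm{St}(\tau)$.*
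2. *Let $0<\varepsilon\le1\wedge\operatorname{dist}(x,V)$ and $\varepsilon_l=(\kappa/8)^l\varepsilon$. There are a cell $\tau$ of dimension $l\ge1$ and a point $y\in\tau$ with $\operatorname{dist}(x,y)<\varepsilon_l$ and $B(y,4\varepsilon_l)\subseteq\mathrm{St}(\tau)$. In particular, $B(x,\eta\varepsilon)\subseteq\mathrm{St}(\tau)$.*

*Proof.* (1) The star is cut out by finitely many strict affine inequalities $\ell>0$, where $\ell$ is positive on $\tau$. Each such $\ell$ is either constant on $\tau$, or its gradient along $\tau$ is nonzero and $\ell(y)\ge|\nabla_\tau\ell|\operatorname{dist}(y,\partial\tau)$.

(2) Take the least $l$ such that $x$ is at distance less than $\varepsilon_l$ from a point $y$ of the $l$-skeleton. Then $l\ge1$, and $y$ is at distance at least $\varepsilon_{l-1}/2$ from the $(l-1)$-skeleton. Apply part 1. ∎
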